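\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\G}{\mathcal{G}}
\renewcommand*{\H}{\mathcal{H}}
\renewcommand*{\L}{\mathcal{L}}
\newcommand*{\M}{\mathcal{M}}
\renewcommand*{\O}{\mathcal{O}}
\newcommand*{\FO}{\mathbb{F}\mathcal{O}}
\newcommand*{\BB}{\mathbb{B}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\mm}{\mathsf{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

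\title{Rigidity of quantum Cuntz-Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum Cuntz-Krieger algebra of a complete quantum graph is a Cuntz algebra for every $\delta$-form, as expected by Brannan, Eifler, Voigt and Weber. The same argument shows that the unital and the local quantum Cuntz-Krieger algebras agree for every quantum graph.

We then study the free algebra of a general quantum graph with completely positive adjacency matrix. For a class containing all regular tracial quantum graphs we prove that it is $KK$-equivalent to an explicit graph algebra, and that a single linear condition decides whether it is unital, nuclear or exact. For an arbitrary quantum graph with $m \geq 2$ edges on $M_N(\CC)$, the algebra is either $M_N(\O_m)$ or neither simple nor exact. The first case occurs whenever $m > N^2 - N$, and this bound is sharp. In general it is undecidable which case occurs, and the $K$-theory is not computable.
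\end{abstract}

\maketitle

\section{Introduction}

Quantum Cuntz-Krieger algebras were introduced by Brannan, Eifler, Voigt and Weber \cite{BEVW}. The algebra $\FO(\G)$ of a directed quantum graph $\G = (B,\psi,A)$ is generated by the entries of a matrix partial isometry subject to an analogue of the relations in \cite{CK}. The main result of \cite{BEVW}, Theorem 4.5, identifies the algebra of the complete quantum graph $K(B,\psi)$ with the Cuntz algebra $\O_{\dim B}$, provided that $\psi$ is a $\delta$-form with $\delta^2 \in \mathbb{N}$. The proof uses a quantum isomorphism with a classical graph, and the case of general $\delta$ is left open in Remark 8.2 there.

Later work has concentrated on two quotients $\FO(\G) \to \O(\G) \to L\O(\G)$, the unital and the local algebra of Brannan-Hamidi-Ismert-Nelson-Wasilewski \cite{BHINW}. Under mild assumptions these authors identify $L\O(\G)$ with a Cuntz-Pimsner algebra, which is $\O_{\dim B}$ for complete quantum graphs, and they leave open whether it can differ from $\O(\G)$. Hamidi-Ismert-Nelson \cite{HIN} studied its simplicity, and Ismert \cite{Ismert} computed it for dephasing graphs on matrix algebras. Junk \cite{Junk} computed $\O(\G)$ for a quantum Cayley graph of the Kac-Paljutkin quantum group.

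The aim of this paper is to remove the integrality assumption, and then to find out how far the phenomenon extends. An elementary positivity argument gives $\FO(K(B,\psi)) \cong \O_{\dim B}$ for all $\delta$-forms (Theorem \ref{complete}). It also gives $\O(\G) = L\O(\G)$ for all quantum graphs (Theorem \ref{local}). The latter contradicts a statement in \cite{HIN}, and we explain the discrepancy in Remark \ref{hin}. When $A$ is completely positive, $\O(\G)$ is a full corner in a matrix algebra over the $C^*$-algebra of an explicit classical graph $E$. The question is therefore how $\FO(\G)$ compares with $\O(\G)$.

Our main positive results answer this for a class of quantum graphs which we call balanced. It contains the regular tracial quantum graphs, and the classical, trivial, complete and amplified graphs of \cite{BEVW}. For these the map $\pi: \FO(\G) \to \O(\G)$ is always a $KK$-equivalence (Theorem \ref{kk}). It is an isomorphism if a certain explicit operator system is a full matrix algebra, and otherwise $\FO(\G)$ is neither unital nor exact (Theorem \ref{criterion}).

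Two results survive without the balance condition. The map $\pi$ is an isomorphism for all quantum graphs within a sharp distance of the complete one (Theorem \ref{dense}). Moreover, if every cycle of $E$ has an exit, then $\pi$ is an isomorphism iff $\FO(\G)$ is nuclear iff it is exact (Theorem \ref{exact}). One would like a checkable criterion and a $K$-theory formula valid for all quantum graphs, but neither exists. Using a theorem of Slofstra \cite{Slofstra}, we show that simplicity, nuclearity and finiteness of $K_0$ are undecidable, even for undirected quantum graphs with all loops on $(M_N(\CC),\tr)$ (Theorem \ref{undecidable}).

The paper is organized as follows. Section \ref{secback} recalls the definitions. Section \ref{seccomplete} treats complete quantum graphs and the local relations. In section \ref{secrep} we describe the representations of $\FO(\G)$ by completely positive maps. This is applied to balanced quantum graphs in section \ref{secbal} and to general ones in section \ref{secgen}.

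We end with some notation. We write $\BB(\H)$ for the bounded operators on $\H$, and $\eta\xi^*$ for the rank one operator determined by two vectors. Operators $x \otimes 1$ are abbreviated to $x$, and $\O_1 = C(S^1)$. Graph algebras follow the conventions of \cite{BEVW}, and for their standard properties we refer to \cite{Raeburn}.

\section{Quantum Cuntz-Krieger algebras} \label{secback}

In this section we put the definitions from \cite{BEVW}, \cite{BHINW} into the matrix form used below.

\subsection{Quantum graphs}

Let $B = \bigoplus_{a=1}^d \BB(H_a)$ with $H_a = \CC^{N_a}$, acting on $H = \bigoplus_a H_a$, and let $z_a$ be the projection onto $H_a$. We write $\xi_i$ for the standard basis vectors of $H$, $e_{ij}$ for the matrix units of $\BB(H)$, and $[i]$ for the block containing the index $i$.

Let $\psi = \Tr(Q\,\cdot)$ be a faithful state on $B$, where we may assume that $Q$ is diagonal. It is a $\delta$-form iff the diagonal entries of $\rho = \delta^{-2}Q^{-1}$ satisfy
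\begin{equation} \label{rho}
\sum_{[i] = a} \rho_i = 1 \qquad \text{for all } a.
\end{equation}
Every positive invertible diagonal matrix with this property comes from a $\delta$-form, with $\delta^2 = \Tr(\rho^{-1})$. Let $\mm$ be the multiplication of $B$. By \cite[Lemma 3.2]{BEVW}, the elements $f_{ij} = (Q_iQ_j)^{-1/2}e_{ij}$ for $[i] = [j]$ satisfy
$$
\mm^*(f_{ij}) = \sum_k f_{ik} \otimes f_{kj}, \qquad f_{ij}f_{kl} = \delta_{jk}\delta^2\rho_j f_{il}, \qquad 1 = \delta^{-2}\sum_i \rho_i^{-1}f_{ii}.
$$
A directed quantum graph $\G = (B,\psi,A)$ is given by a $\delta$-form $\psi$ and a linear map $A: B \to B$ with $\mm(A \otimes A)\mm^* = \delta^2A$. Writing $A(f_{ij}) = \sum_{kl} A_{ij}^{kl}f_{kl}$, we define $\hat A: B \to B$ by $\hat A(e_{kl}) = \sum_{ij} A_{ij}^{kl}e_{ij}$.

\subsection{Free, unital and local algebras}

A linear map $S: B \to D$ into a $C^*$-algebra will be identified with the matrix $S = \sum e_{ij} \otimes S_{ij} \in B \otimes D$, where $S_{ij} = S(f_{ij})$. By \cite[Proposition 3.9]{BEVW}, it is a quantum Cuntz-Krieger $\G$-family, or \emph{family} for short, iff
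\begin{equation} \label{qck}
SS^*S = S, \qquad S^*S = (\hat A \otimes \id)(SS^*).
\end{equation}
The algebra $\FO(\G)$ is generated by the entries of a universal family. For any family we put
$$
P = SS^*, \qquad P_a = z_aP, \qquad e = \sum_i \rho_i^{-1}P_{ii} \in D.
$$
The unital algebra $\O(\G)$ of \cite{BHINW} is obtained by adding the relation $\mu_D(S \otimes S^*)\mm^*(1) = \delta^{-2}1$, where $\mu_D$ is the multiplication of $D$. This relation says $e = 1$. The local algebra $L\O(\G)$ is the quotient of $\O(\G)$ by the relations
\begin{equation} \label{lqck}
P_{ij}S_{kl} = \delta_{jk}\rho_jS_{il}, \qquad S_{ji}^*S_{kl} = \delta_{jk}\rho_j(S^*S)_{il}
\end{equation}
for $[i] = [j]$ and $[k] = [l]$. These are the first two relations of \cite[Definition 3.4]{BHINW}, evaluated on $f_{ij} \otimes f_{kl}$.

\begin{lemma} \label{strict}
The element $e$ is strictly positive in the $C^*$-algebra generated by the entries of $S$. In particular, if $e$ is a projection then it is the unit of this algebra.
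\end{lemma}

\begin{proof}
Suppose that $e\zeta = 0$ in some representation. Then $P$ vanishes on $H \otimes \zeta$, and hence so does $S^*$. By \eqref{qck} the same holds for $S^*S$, and hence for $S$. Thus $e$ has trivial kernel in every nondegenerate representation.
\end{proof}

So there is a canonical surjection $\pi: \FO(\G) \to \O(\G)$, whose kernel is generated by $e^2 - e$.

\subsection{The underlying graph} \label{parkraus}

Assume that $A$ is completely positive. Then the Choi matrix $(A_{ij}^{kl})_{(i,k),(j,l)}$ is positive, so that
$$
A_{ij}^{kl} = \sum_\alpha (K_\alpha)_{ik}\overline{(K_\alpha)_{jl}}, \qquad \hat A(x) = \sum_\alpha K_\alpha xK_\alpha^*
$$
for linearly independent operators $K_\alpha \in z_{s(\alpha)}\BB(H)z_{r(\alpha)}$. Inserting this into \cite[Lemma 3.4]{BEVW}, the condition $\mm(A \otimes A)\mm^* = \delta^2A$ becomes
\begin{equation} \label{onb}
\Tr(\rho K_\alpha^*K_\beta) = \delta_{\alpha\beta}.
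\end{equation}
Hence $A$ amounts to an arbitrary collection of subspaces $V_{ab} \subset \BB(H_b,H_a)$, and the $K_\alpha$ are any orthonormal bases of these. This is the well-known description by quantum relations \cite{Weaver}, \cite{Wasilewski}.

We regard the indices $\alpha$ as the edges of a graph $E$ with vertices $1,\dots,d$, source map $s$ and range map $r$, and call $E$ the \emph{underlying graph} of $\G$. If $B = M_N(\CC)$, there is a single subspace $V \subset M_N(\CC)$, and we call $m = \dim V$ the number of edges of $\G$.

If $a$ is a sink of $E$ then $z_aS = 0$ in every family. The block $a$ can then be deleted without changing any of the three algebras.

\section{Complete quantum graphs and local relations} \label{seccomplete}

In this section $A$ need not be completely positive. Given a family acting on a Hilbert space $\H$, consider the operators
$$
v_i = \rho_i^{-1/2}(\xi_i^* \otimes 1)P: H \otimes \H \to \H.
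$$
They satisfy $v_i = v_iP_{[i]}$ and
\begin{equation} \label{vi}
e = \sum_i v_iv_i^*, \qquad v_i^*v_j = (\rho_i\rho_j)^{-1/2}Pe_{ij}P.
\end{equation}

\begin{lemma} \label{rigid}
For any family the following conditions are equivalent.
\begin{itemize}
\item[a)] $\|e\| \leq 1$.
\item[b)] $e$ is a projection.
\item[c)] $Pe_{ij}P = \delta_{ij}\rho_iP_{[i]}$ for all $i,j$, that is, $v_i^*v_j = \delta_{ij}P_{[i]}$.
\end{itemize}
\end{lemma}

\begin{proof}
The implications $c) \Rightarrow b) \Rightarrow a)$ are clear. Assume $a)$. Then each $v_i$ is a contraction, so $v_i^*v_i \leq P_{[i]}$. By \eqref{rho} and \eqref{vi} we have
$$
\sum_{[i] = a}\rho_i(P_a - v_i^*v_i) = P_a - Pz_aP = 0.
$$
All terms are positive, hence $v_i^*v_i = P_{[i]}$. The $v_iv_i^*$ are therefore projections with sum at most $1$. Thus they are mutually orthogonal, and $v_i^*v_j = 0$ for $i \neq j$.
\end{proof}

Recall that $K(B,\psi)$ has adjacency matrix $A(b) = \delta^2\psi(b)1$.

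\begin{theorem} \label{complete}
Let $\psi$ be any $\delta$-form on an $n$-dimensional $C^*$-algebra $B$. Then $\FO(K(B,\psi)) \cong \O_n$, with Cuntz isometries $\rho_i^{-1/2}S_{ij}$ for $[i] = [j]$.
\end{theorem}

\begin{proof}
We have $\hat A(x) = \Tr(\rho^{-1}x)1$, so \eqref{qck} gives $S^*S = 1 \otimes e$. Hence $e$ is a projection, and it is the unit by Lemma \ref{strict}. Lemma \ref{rigid} yields
$$
S^*e_{ik}S = S^*Pe_{ik}PS = \delta_{ik}\rho_i\, z_{[i]} \otimes e.
$$
Taking the entry $(j,l)$, where $[j] = [i]$ and $[l] = [k]$, we get $S_{ij}^*S_{kl} = \delta_{ik}\delta_{jl}\rho_ie$. Moreover $\sum_{ij}\rho_i^{-1}S_{ij}S_{ij}^* = e$ by definition. So the generators $\rho_i^{-1/2}S_{ij}$ satisfy the Cuntz relations. The resulting surjection $\O_n \to \FO(K(B,\psi))$ is inverse to the homomorphism of \cite[Lemma 4.3]{BEVW}.
\end{proof}

\begin{theorem} \label{local}
For every directed quantum graph $\G$ the canonical map $\O(\G) \to L\O(\G)$ is an isomorphism.
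\end{theorem}

\begin{proof}
In $\O(\G)$ we have $e = 1$. Lemma \ref{rigid} and $PS = S$ give
$$
Pe_{jk}S = \delta_{jk}\rho_jz_{[j]}S, \qquad S^*e_{jk}S = \delta_{jk}\rho_jz_{[j]}S^*S.
$$
The entries $(i,l)$ of these identities are the relations \eqref{lqck}.
\end{proof}

\begin{remark} \label{hin}
Let $X$ be the quantum edge correspondence of $\G$. It is stated in the arXiv version of \cite{HIN} that $\O(\G) \to L\O(\G) \cong \O_X$ is not injective if $X$ is faithful but not full and $\O_X$ is simple. This already fails for the classical graph on three vertices whose adjacency matrix has all rows equal to $(1,1,0)$. There $e = 1$ makes the three range projections orthogonal, so $\O(\G)$ is the ordinary Cuntz-Krieger algebra $M_2(\O_2)$, which is simple.

The statement is derived from a surjection of $\O(\G)$ onto the relative Cuntz-Pimsner algebra of $X$ for the proper ideal $\langle X,X\rangle$. For the canonical family in that algebra, $e$ is the image of $1 \in \mathcal{K}(X)$, a projection strictly smaller than the unit. By Lemma \ref{strict} this family generates a proper subalgebra, so it does not induce such a surjection.
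\end{remark}

\section{Covariant pairs} \label{secrep}

In this section we describe all representations of $\FO(\G)$. \emph{From now on we assume that $A$ is completely positive and that $E$ has no sinks.} By paragraph \ref{parkraus}, the second assumption can always be arranged unless $\FO(\G) = 0$.

\subsection{Admissible maps}

Let $\L = \bigoplus_a\L_a$ be a Hilbert space with projections $p_a$ onto the summands. Put $\L_a^E = \bigoplus_{s(\alpha) = a}\L_{r(\alpha)}$ and $\L^E = \bigoplus_a\L_a^E$.

\begin{definition}
A completely positive map $\phi: \BB(H) \to \BB(\L)$ with $\phi(z_a) = p_a$ for all $a$ is \emph{admissible} if
$$
\Pi_\phi = (\phi(K_\alpha^*K_\beta))_{\alpha,\beta} \in \BB(\L^E)
$$
is a projection. A \emph{covariant pair} $(\phi,t)$ consists of an admissible map and operators $t_\alpha \in p_{s(\alpha)}\BB(\L)p_{r(\alpha)}$ with
$$
t_\alpha^*t_\beta = \phi(K_\alpha^*K_\beta), \qquad \sum_\alpha t_\alpha t_\alpha^* = 1.
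$$
We write $C^*(\phi,t)$ for the $C^*$-algebra generated by the range of $\phi$ and the $t_\alpha$.
\end{definition}

Note that $\phi(z_axz_b) = p_a\phi(x)p_b$, and that $\Pi_\phi$ preserves each $\L_a^E$. Giving $t$ is the same as giving unitaries $\Pi_\phi\L_a^E \to \L_a$ for all $a$. These combine to the row $U = (t_\alpha)$, which satisfies $U^*U = \Pi_\phi$ and $UU^* = 1$. If $\Pi_\phi = 1$, then $(p_a,t_\alpha)$ is just a Cuntz-Krieger $E$-family. The equation $\Pi_\phi = 1$ has the form of the Knill-Laflamme condition \cite{KL}. By \eqref{onb} it holds for the \emph{standard} map
$$
\phi_0(x) = \sum_a\Tr(\rho z_ax)p_a.
$$

\begin{prop} \label{pairs}
Families and covariant pairs are related as follows.
\begin{itemize}
\item[a)] Let $S$ be a family on $\H$. Then $\phi(x) = PxP$ and $t_\alpha = SK_\alpha P$ form a covariant pair on $\L = \bigoplus_aP_a(H \otimes \H)$, and $S = \sum_\alpha t_\alpha K_\alpha^*$. The map $\phi$ is standard iff $e$ is a projection.
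\item[b)] Let $(\phi,t)$ be a covariant pair on $\L$, and let $J: \L \to H \otimes \H$ be any isometry with $\phi(x) = J^*xJ$. Then
$$
S = \sum_\alpha Jt_\alpha J^*K_\alpha^*
$$
is a family with $P = JJ^*$, and $J$ identifies $(\phi,t)$ with the pair associated to $S$.
\end{itemize}
\end{prop}

\begin{proof}
$a)$ The projection $R = S^*S = \sum_\alpha K_\alpha PK_\alpha^*$ dominates $K_\beta PK_\beta^*$, so $RK_\beta P = K_\beta P$. Therefore
$$
t_\alpha^*t_\beta = PK_\alpha^*K_\beta P, \qquad \sum_\alpha t_\alpha t_\alpha^* = SRS^* = P, \qquad \sum_\alpha t_\alpha K_\alpha^* = SR = S.
$$
Thus $U$ is a coisometry, and $\Pi_\phi = U^*U$ is a projection. The last claim is Lemma \ref{rigid}.

$b)$ From $\phi(z_a) = p_a$ we get $z_aJ = Jp_a$, so $S \in B \otimes \BB(\H)$. Put $R = \sum_\alpha K_\alpha JJ^*K_\alpha^*$. Then
$$
SS^* = JU\Pi_\phi U^*J^* = JJ^*, \qquad S^*S = \sum_{\alpha\beta}K_\alpha JJ^*K_\alpha^*K_\beta JJ^*K_\beta^* = R^2.
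$$
Hence $S$ is a partial isometry and $R^2$ is a projection. As $R \geq 0$ we obtain $S^*S = R$, which is \eqref{qck}. Finally $SK_\beta P = \sum_\alpha Jt_\alpha t_\alpha^*t_\beta J^* = Jt_\beta J^*$.
\end{proof}

An isometry $J$ as in $b)$ always exists by Stinespring's theorem. So $C^*(\phi,t)$ embeds into a quotient of $\BB(H) \otimes \FO(\G)$ for every covariant pair.

\begin{cor} \label{allstandard}
The map $\pi: \FO(\G) \to \O(\G)$ is an isomorphism iff every admissible map on a separable Hilbert space is standard.
\end{cor}

\begin{proof}
Sufficiency follows by applying Proposition \ref{pairs} $a)$ to a faithful representation on a separable space. Conversely let $\phi$ be admissible, and add to it a standard map whose summands $\L_a$ are all $\ell^2$. Since $E$ has no sinks, the spaces $\Pi_\phi\L_a^E$ and $\L_a$ are then all isomorphic to $\ell^2$, so $\phi$ extends to a covariant pair. If $\pi$ is injective, Proposition \ref{pairs} shows that $\phi$ is standard.
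\end{proof}

\subsection{The unital algebra}

For $B = M_N(\CC)$, the Morita equivalence class of $L\O(\G)$ is known from Marrero-Muhly \cite{MM}, as observed in \cite{HIN}. We need the following explicit version for general $B$.

\begin{prop} \label{corner}
Let $q = \sum_az_a \otimes p_a \in \BB(H) \otimes C^*(E)$. Then
$$
\O(\G) \cong q(\BB(H) \otimes C^*(E))q.
$$
In particular $\O(\G) \cong M_N(\O_m)$ if $\G$ has $m$ edges and $B = M_N(\CC)$.
\end{prop}

\begin{proof}
Put $\Omega_a = \sum_{[i] = a}\rho_i^{1/2}\xi_i \otimes \xi_i$. The column $J_0 = \sum_a\Omega_a \otimes p_a$ over $C^*(E)$ is an isometry with $J_0^*xJ_0 = \phi_0(x)$. Applying Proposition \ref{pairs} $b)$ to $\phi_0$ and the generators $t_\alpha$ of $C^*(E)$, we obtain a homomorphism $\kappa$ from $\O(\G)$ into the corner, given by
\begin{equation} \label{kappa}
\kappa(S_{ij}) = \sum_{\alpha,k}(\rho_i\rho_k)^{1/2}\,\overline{(K_\alpha)_{jk}}\,e_{ik} \otimes t_\alpha.
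\end{equation}
Conversely, the pair associated to the family in $\O(\G)$ is standard. It defines $\tau: C^*(E) \to \BB(H) \otimes \O(\G)$ with $\tau(p_a) = P_a$ and $\tau(t_\alpha) = SK_\alpha P$. By Lemma \ref{rigid},
$$
\theta(e_{ij} \otimes x) = v_i\tau(x)v_j^*, \qquad x \in p_{[i]}C^*(E)p_{[j]},
$$
defines a homomorphism from the corner to $\O(\G)$. We have $\theta\kappa(S_{ij}) = (\sum_\alpha\tau(t_\alpha)K_\alpha^*)_{ij} = S_{ij}$. Applied entrywise, $\kappa$ sends $\tau(x)$ to $J_0xJ_0^*$ and $v_i$ to $(\xi_i \otimes p_{[i]})J_0^*$. Hence $\kappa\theta = \id$.
\end{proof}

\begin{remark}
This answers, for completely positive $A$, a question in \cite[Example 4.9]{BEVW}: the map $S: B \to \FO(\G)$ is injective iff $\hat A(1)$ is invertible. Indeed, let $c \in B$ have entrywise conjugate $\bar c$. If $\bar cK_\alpha = 0$ for all $\alpha$ then $\sum c_{ij}S_{ij} = 0$ by Proposition \ref{pairs} $a)$, and the converse follows from \eqref{kappa}. A nonzero such $c$ exists iff the ranges of the $K_\alpha$ fail to span $H$.
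\end{remark}

\subsection{Almost complete quantum graphs}

Let $V_a = \bigoplus_bV_{ab} \subset \BB(H,H_a)$, and let $K = \sum c_\alpha K_\alpha \in V_a$. Compressing $\Pi_\phi \leq 1$ by the column $(c_\alpha p_{r(\alpha)})$ gives
\begin{equation} \label{ineq}
\phi(K^*K) \leq \phi_0(K^*K)
\end{equation}
for every admissible $\phi$.

\begin{theorem} \label{dense}
Assume that $V_a$ has codimension less than $N_a$ in $\BB(H,H_a)$ for some $a$. Then $\pi$ is an isomorphism. In particular, if $\G$ has $m > N^2 - N$ edges and $B = M_N(\CC)$, then $\FO(\G) \cong M_N(\O_m)$ for every $\delta$-form.
\end{theorem}

\begin{proof}
Let $\phi$ be admissible and let $\xi \in H$ be a unit vector. By counting dimensions, $V_a$ contains $\eta\xi^*$ for some unit vector $\eta \in H_a$. So \eqref{ineq} gives $\phi(\xi\xi^*) \leq \phi_0(\xi\xi^*)$. Summing over an orthonormal basis containing $\xi$ and using $\phi(1) = \phi_0(1)$, we see that equality holds. Hence $\phi = \phi_0$, and Corollary \ref{allstandard} applies.
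\end{proof}

The bound $N^2 - N$ is sharp for all $N \geq 2$, see Example \ref{exsharp}.

\section{Balanced quantum graphs} \label{secbal}

In this section we determine the $K$-theory of $\FO(\G)$, and decide when $\pi$ is injective, under the following regularity condition.

\begin{definition}
The quantum graph $\G$ is \emph{balanced} if the bases $K_\alpha$ can be chosen so that $\sum_\alpha\lambda_\alpha K_\alpha^*K_\alpha$ is central in $B$ for some numbers $\lambda_\alpha > 0$.
\end{definition}

\begin{lemma} \label{balanced}
The following statements hold.
\begin{itemize}
\item[a)] If $A$ commutes with the modular group of $\psi$ and $A(1)$ is central, then $\G$ is balanced.
\item[b)] If $\G$ is balanced, then $\Pi_\phi = 1$ for every admissible $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
$a)$ The first assumption says that $A_{ij}^{kl} = 0$ unless $Q_i/Q_k = Q_j/Q_l$. So each $V_{ab}$ is invariant under $K \mapsto Q^{1/2}KQ^{-1/2}$, which is a positive invertible operator for the inner product \eqref{onb}. Choose the $K_\alpha$ to be eigenvectors, with eigenvalues $\lambda_\alpha^{1/2}$. The transpose of $A(1) = \sum_iQ_iA(f_{ii})$ is then
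$$
\sum_\alpha Q^{-1/2}K_\alpha^*QK_\alpha Q^{-1/2} = \sum_\alpha\lambda_\alpha K_\alpha^*K_\alpha.
$$

$b)$ Since $\phi$ and $\phi_0$ agree on the center of $B$, we have $\sum_\alpha\lambda_\alpha(1 - \Pi_\phi)_{\alpha\alpha} = 0$. So the positive matrix $1 - \Pi_\phi$ has zero diagonal.
\end{proof}

Part $a)$ covers all classical graphs and their amplifications, and all trivial and complete quantum graphs. It also covers all regular quantum graphs with tracial $\psi$, such as quantum Cayley graphs of finite quantum groups \cite{Wasilewski}. Deleting a sink preserves the balance condition.

\subsection{$K$-theory}

The next result contains the $KK$-equivalences for Cuntz-Krieger algebras in \cite[Theorems 2.6, 4.7 and 5.3]{BEVW}. As there, the homotopy is a rotation in the spirit of \cite{Cuntz}.

\begin{theorem} \label{kk}
If $\G$ is balanced, then $\pi: \FO(\G) \to \O(\G)$ is a $KK$-equivalence. In particular, with $M = (\dim V_{ab}) \in M_d(\ZZ)$,
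$$
K_0(\FO(\G)) \cong \coker(1 - M^t), \qquad K_1(\FO(\G)) \cong \ker(1 - M^t).
$$
\end{theorem}

\begin{proof}
Write $F = \FO(\G)$. Since $q$ is full, it suffices to show that $\kappa\pi: F \to \BB(H) \otimes C^*(E)$ is invertible in $KK$. Represent $F$ faithfully on $\H$, and let $(\phi,t)$ be the associated pair on $\L = P(H \otimes \H)$. By Lemma \ref{balanced}, $(P_a,t_\alpha)$ is a Cuntz-Krieger $E$-family, so it defines $\tau: C^*(E) \to \BB(H) \otimes F$. By Proposition \ref{pairs} $b)$, the map $(\id \otimes \kappa\pi)\tau$ is conjugation by the isometry $J_0$. It therefore represents the identity in $KK(C^*(E),C^*(E))$.

For the other composition, let $J: \L \to H \otimes \H$ be the inclusion, and let
$$
J' = \sum_a\Omega_a \otimes P_a: \L \to H \otimes (H \otimes H \otimes \H).
$$
Put $W = \CC \oplus (H \otimes H)$ and
$$
J_\theta = (\cos\theta)J \oplus (\sin\theta)J': \L \to H \otimes (W \otimes \H).
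$$
The map $\phi_\theta(x) = J_\theta^*xJ_\theta = (\cos^2\theta)\phi(x) + (\sin^2\theta)\phi_0(x)$ agrees with $\phi$ on all $z_a$ and $K_\alpha^*K_\beta$. Hence $(\phi_\theta,t)$ is covariant, and
$$
S_\theta = \sum_\alpha J_\theta t_\alpha J_\theta^*K_\alpha^*
$$
is a norm continuous path of families with entries in $\BB(W) \otimes F$. At $\theta = 0$ it defines the inclusion of $F$ into the first corner. After a quarter turn it defines $(\id \otimes \tau)\kappa\pi$, placed in the complementary corner. So this composition also represents the identity. The formulas are those for $K_*(C^*(E))$, see \cite[chapter 7]{Raeburn}.
\end{proof}

\subsection{Unitality and exactness}

Let $y,h_1,h_2,h_3$ be projections on a separable infinite dimensional Hilbert space with $h_1 + h_2 + h_3 = 1$. We say that they are in \emph{free position} if the associated representation of the unital free product $\CC^2 *_1 \CC^3 = C^*(\ZZ_2 * \ZZ_3)$ is faithful. Any $y$ of infinite rank and corank can be completed to such a system, and so can any $h_1,h_2,h_3$ of infinite rank with sum $1$. To see this, conjugate an infinite multiple of a faithful representation by a unitary.

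\begin{lemma} \label{free}
Let $(\phi,t)$ be a covariant pair on $\L$. Suppose that a $C^*$-subalgebra of $C^*(\phi,t)$ leaves a closed subspace $\M \subset \L$ invariant, and that its restriction to $\M$ contains projections in free position. Then $\FO(\G)$ is not exact.
\end{lemma}

\begin{proof}
Exactness passes to matrix algebras, subalgebras and quotients. The algebra $C^*(\ZZ_2 * \ZZ_3)$ contains the full $C^*$-algebra of the free group $F_2$, which is not exact. See \cite{BO} for these facts.
\end{proof}

Consider the operator system
$$
\mathcal{S}_\G = \lin\{z_a,\ K_\alpha^*K_\beta\} \subset \BB(H).
$$
The following result does not need the balance condition.

\begin{prop} \label{notfull}
If $\mathcal{S}_\G \neq \BB(H)$, then $\FO(\G)$ is neither unital nor exact.
\end{prop}

\begin{proof}
Choose a self-adjoint $Y \neq 0$ in $\BB(H)$ with $\sum_{ij}Y_{ij}x_{ij} = 0$ for all $x \in \mathcal{S}_\G$. Since $\Tr(Y) = 0$, we can rescale $Y$ so that the least eigenvalue of $\rho^{-1/2}Y\rho^{-1/2}$ is $-1$.

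Represent $C^*(E)$ faithfully and with infinite multiplicity on a separable space $\L$, and identify each $\L_a$ with $\ell^2$. For $0 \leq y \leq 1$ in $\BB(\ell^2)$ define
$$
\phi_y(e_{ij}) = \delta_{ij}\rho_i1 + Y_{ij}y: \L_{[j]} \to \L_{[i]}.
$$
The Choi matrix $\rho \otimes 1 + Y \otimes y$ is positive, so $\phi_y$ is completely positive. Since $z_a\mathcal{S}_\G z_b \subset \mathcal{S}_\G$, the maps $\phi_y$ and $\phi_0$ agree on $\mathcal{S}_\G$. Hence $(\phi_y,t)$ is covariant, where the $t_\alpha$ are the generators of $C^*(E)$.

For a scalar $y \in [0,1)$, the matrix $(v_i^*v_j)$ of the corresponding family has the eigenvalue $1 - y$. By \eqref{vi} this number lies in the spectrum of $e$. So the spectrum of $e \in \FO(\G)$ contains $(0,1]$. A strictly positive element of a unital $C^*$-algebra is invertible, so $\FO(\G)$ is not unital.

Next fix $i,j$ with $Y_{ij} \neq 0$ and put $c = [j]$. There is a path $\mu$ from $c$ to the base point of a cycle $\nu$. The elements $t_\mu t_\nu^kt_\mu^*$ are nonzero and have different gauge degrees, so $p_cC^*(E)p_c$ is infinite dimensional. It therefore contains a self-adjoint $h$ with three distinct nonzero spectral values. By adding suitable GNS representations, we may assume that these are eigenvalues on $\L$, of infinite multiplicity.

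Let $\M \subset \L_c$ be the sum of the three eigenspaces. Choose a projection $y$ with range in $\M$ which is in free position with the three eigenprojections. Then $C^*(\phi_y,t)$ contains $h$ and $|\phi_y(e_{ij}) - \phi_0(e_{ij})|^2 = |Y_{ij}|^2y \in \BB(\L_c)$, so Lemma \ref{free} applies.
\end{proof}

\begin{theorem} \label{criterion}
For a balanced quantum graph $\G$ the following conditions are equivalent.
\begin{itemize}
\item[a)] $\mathcal{S}_\G = \BB(H)$.
\item[b)] $\pi: \FO(\G) \to \O(\G)$ is an isomorphism.
\item[c)] $\FO(\G)$ is unital.
\item[d)] $\FO(\G)$ is nuclear.
\item[e)] $\FO(\G)$ is exact.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{balanced} every admissible map agrees with $\phi_0$ on $\mathcal{S}_\G$. So $a)$ implies $b)$ by Corollary \ref{allstandard}. Condition $b)$ implies $c)$ and $d)$ by Proposition \ref{corner}, and $d)$ implies $e)$. Each of $c)$ and $e)$ implies $a)$ by Proposition \ref{notfull}.
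\end{proof}

\begin{example} \label{exsharp}
For a classical graph, condition $a)$ says that any two distinct vertices have a common predecessor. For the dephasing graph on $(M_N(\CC),\tr)$ with $N \geq 2$, the space $V$ consists of the diagonal matrices. So $\FO(\G)$ is $KK$-equivalent to $\O_N$, but neither unital nor exact.

The space $V = \{K \in M_N(\CC) \mid K\xi_1 = 0\}$ has dimension $N^2 - N$, and $e_{12} \notin \mathcal{S}_\G$. By Proposition \ref{notfull} the bound in Theorem \ref{dense} cannot be improved.
\end{example}

\section{The structure of general quantum Cuntz-Krieger algebras} \label{secgen}

In this final section we drop the balance condition. Theorems \ref{kk} and \ref{criterion} then both fail.

\begin{example}
Take $V = \lin\{1,e_{21}\}$ on $(M_2(\CC),\tr)$. Then $\mathcal{S}_\G = M_2(\CC)$ and $\O(\G) \cong M_2(\O_2)$. However, $\hat A(e_{22}) = e_{22}$, so $S = e_{22}$ defines a character of $\FO(\G)$. It shows that $[P] \neq 0$ in $K_0(\FO(\G))$, whereas $K_0(\O_2) = 0$.
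\end{example}

\subsection{Exactness}

\begin{theorem} \label{exact}
Assume that every cycle in $E$ has an exit. Then $\pi$ is an isomorphism iff $\FO(\G)$ is nuclear iff $\FO(\G)$ is exact. If $E$ is also strongly connected, these conditions hold iff $\FO(\G)$ is simple.

In particular, if $\G$ has $m \geq 2$ edges and $B = M_N(\CC)$, then either $\FO(\G) \cong M_N(\O_m)$, or $\FO(\G)$ is neither simple nor exact.
\end{theorem}

\begin{proof}
By Proposition \ref{corner}, $\O(\G)$ is nonzero and nuclear, and it is simple in the strongly connected case. It remains to show that $\FO(\G)$ is not exact if $\pi$ is not injective.

In this case Lemma \ref{rigid} gives $i,j$ such that $x = Pe_{ij}P - \delta_{ij}\rho_iP_{[i]}$ is nonzero in $\BB(H) \otimes \FO(\G)$. Choose a representation of $\FO(\G)$ on a separable space in which $x^*x$ has an eigenvalue $\lambda > 0$ of infinite multiplicity, and let $\phi'$ on $\L'$ be its admissible map. Let $\phi$ be the direct sum of $\phi'$ and the standard map on $\L^0$, where all $\L_a^0$ are copies of $\ell^2$. The operator
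$$
y = \lambda^{-1}|\phi(e_{ij}) - \phi_0(e_{ij})|^2
$$
on $\L = \L' \oplus \L^0$ vanishes on $\L^0$. Moreover $\ker(y - 1)$ is an infinite dimensional subspace of $\L'_c$, where $c = [j]$.

The number of paths of length $n$ starting at $c$ is nondecreasing in $n$. If it were eventually constant, these paths would lead into a cycle without exit. So there are three distinct paths $\mu_k = \alpha_{k1}\cdots\alpha_{kn}$ of the same length starting at $c$. Choose mutually orthogonal infinite dimensional subspaces
$$
\M^0 \subset \L_c^0, \qquad \M_{kl} \subset \L^0_{r(\alpha_{kl})} \quad (1 \leq k \leq 3,\ 1 \leq l \leq n),
$$
leaving an infinite dimensional complement in every $\L_a^0$. On $\M = \ker(y - 1) \oplus \M^0$ the operator $y$ is a projection of infinite rank and corank. Decompose $\M = \M_{10} \oplus \M_{20} \oplus \M_{30}$ into infinite dimensional subspaces whose projections are in free position with $y$.

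We now choose unitaries $\Pi_\phi\L_a^E \to \L_a$. We require that the copy of $\M_{kl}$ in the summand $\alpha_{kl}$ of $\L^E$ is mapped onto $\M_{k,l-1}$ for $1 \leq l \leq n$. This is possible because the prescribed domains lie in the range of $\Pi_\phi$ and are mutually orthogonal, the prescribed targets are mutually orthogonal, and all complements are separable and infinite dimensional.

In the resulting covariant pair, $t_\beta^*$ vanishes on $\M_{k,l-1}$ unless $\beta = \alpha_{kl}$. In that case it maps $\M_{k,l-1}$ unitarily onto $\M_{kl}$, with inverse $t_\beta$. Hence $t_{\mu_k}t_{\mu_k}^*$ is the identity on $\M_{k0}$ and vanishes on the other two summands of $\M$. Lemma \ref{free} applies to the algebra generated by $y$ and these three operators.
\end{proof}

\begin{example}
The hypothesis on cycles is needed. Let $B = M_2(\CC) \oplus M_2(\CC)$ with its tracial $\delta$-form and blocks $a,b$, and take
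$$
V_{aa} = M_2(\CC), \qquad V_{ab} = \lin\{1,e_{21}\}, \qquad V_{bb} = \CC e_{11}, \qquad V_{ba} = 0.
$$
Let $\phi$ be admissible. As in Theorem \ref{dense}, it is standard on the block $a$. So $\Pi_\phi$ has identity diagonal entries at the loops at $a$ and at $1 \in V_{ab}$, and the other entries in these rows vanish. It follows that $\phi$ vanishes on the off-diagonal blocks and on $e_{12},e_{21}$ in the block $b$. What remains is that $g = 2\phi(e_{11})$, taken in the block $b$, is a projection. Every projection $g \leq p_b$ occurs, so $\pi$ is not injective.

In a covariant pair, the loop $t$ at $b$ satisfies $t^*t = g$ and $tt^* = p_b$. Let $w_1,w_2$ be the operators of the edges from $a$ to $b$, so that $w_1^*w_1 = p_b$ and $w_2^*w_2 = g$. The four loops at $a$ together with
$$
w_1g, \quad w_1(p_b - g), \quad w_2, \quad t^*g, \quad t^*(p_b - g)
$$
form a Cuntz-Krieger family of a finite graph with vertex projections $p_a$, $g$, $p_b - g$. So the algebra of any covariant pair is nuclear. The formula $S = \sum_\alpha t_\alpha K_\alpha^*$ shows that the corner $P(\BB(H) \otimes \FO(\G))P$ is full and generated by a covariant pair. Hence $\FO(\G)$ is nuclear.
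\end{example}

\subsection{Undecidability}

Consider a finite system of equations $\sum_{j \in I_l}x_j = b_l$ over $\ZZ_2$. Its \emph{solution group} $\Gamma$ has generators $x_j$ and a central generator $\varepsilon$, all with square $1$. The remaining relations say that, for each $l$, the $x_j$ with $j \in I_l$ commute and have product $\varepsilon^{b_l}$. Slofstra \cite[section 3]{Slofstra} proved that no algorithm decides whether $\varepsilon = 1$ in $\Gamma$.

Recall that the undirected quantum graphs with all loops on $(M_N(\CC),\tr)$ are those for which $V$ is an operator system.

\begin{theorem} \label{undecidable}
From a finite linear system over $\ZZ_2$ one can compute an operator system $V \subset M_N(\CC)$ of dimension $m \geq 2$, spanned by matrices of Gaussian integers, whose quantum graph $\G$ on $(M_N(\CC),\tr)$ has the following properties.
\begin{itemize}
\item[a)] If $\varepsilon = 1$, then $\pi$ is an isomorphism and $\FO(\G) \cong M_N(\O_m)$.
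\item[b)] If $\varepsilon \neq 1$, then $\FO(\G)$ is neither simple nor exact, and $K_0(\FO(\G))$ has an element of infinite order.
\end{itemize}
Hence each of the following is undecidable: whether $\FO(\G)$ is simple, whether it is nuclear, whether it is exact, whether $K_0(\FO(\G))$ is finite, and whether $\pi$ is a $KK$-equivalence.
\end{theorem}

The proof needs two lemmas. For a finite set $C \subset \{0,\pm1\}^n$, a \emph{solution} of $C$ is a tuple of projections $g_1,\dots,g_n$ on a Hilbert space with $\sum_ic_ig_i = 0$ for all $c \in C$.

\begin{lemma} \label{encode}
From $C$ one can compute an operator system $V \subset M_N(\CC)$ of dimension $m > n$, spanned by matrices of Gaussian integers, whose admissible maps correspond bijectively to the solutions of $C$. The standard map corresponds to the zero solution. Moreover $\phi$ takes values in $\lin\{1,g_1,\dots,g_n\}$, and $1 - \Pi_\phi = \diag(g_1,\dots,g_n) \oplus 0$ for a suitable basis $K_\alpha$.
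\end{lemma}

\begin{proof}
Let $H_{\rm in} = \CC^n \oplus \CC^n \oplus \CC$, and let $W_1,\dots,W_p$ be the following subspaces of $H_{\rm in}$.
\begin{itemize}
\item[(1)] The four spaces $\{(u,\lambda u,s) \mid u \in \CC^n, s \in \CC\}$, where $\lambda^4 = 1$.
\item[(2)] The space $\CC^n \oplus 0 \oplus 0$.
\item[(3)] The lines spanned by $(u,u',1)$, where either $(u,u') = (\xi_i + \lambda\xi_j,\xi_i - \lambda\xi_j)$ with $i < j$ and $\lambda \in \{1,\sqrt{-1}\}$, or $u,u'$ are the positive and negative parts of some $c \in C$.
\end{itemize}
Let $H_{\rm out}$ have orthonormal basis $\eta_1,\dots,\eta_p$, and put $H = H_{\rm in} \oplus H_{\rm out} = \CC^N$. Define
$$
V_0 = \lin\{\eta_lw^* \mid w \in W_l,\ 1 \leq l \leq p\}, \qquad V = \BB(H_{\rm out}) + V_0 + V_0^* + \CC1_{\rm in}.
$$
This is an operator system. It is the direct sum of the spaces $\eta_l(W_l \oplus H_{\rm out})^*$ and $V' = V_0^* + \CC1_{\rm in}$, and operators in different summands have orthogonal ranges.

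For a unital completely positive map $\phi$ put $\Delta(x) = \Tr(x)1 - N\phi(x)$. For a subspace $W \subset H$ with orthonormal basis $(w_k)$ put $\Delta_W = (\Delta(w_kw_{k'}^*))_{kk'}$. Using bases of the form $\sqrt N\eta_lw_k^*$, we get
$$
1 - \Pi_\phi = \bigoplus_l\Delta_{W_l \oplus H_{\rm out}} \oplus \Delta',
$$
where the entries of $\Delta'$ are values of $\Delta$ on $\lin V'^*V'$.

Suppose that $\phi$ is admissible, so that all these blocks are projections. For the spaces of type (1), use the bases formed by the vectors $2^{-1/2}(\xi_i,\lambda\xi_i,0)$, $(0,0,1)$ and $\eta_1,\dots,\eta_p$. The identity of $H$ is a combination, with strictly positive coefficients, of the projections onto all these vectors. Since $\Delta(1) = 0$, the four blocks have zero diagonal, and so they vanish. Comparing the coefficients of $1,\lambda,\bar\lambda$ gives
\begin{equation} \label{shape}
\Delta_H = X \oplus (-X) \oplus 0
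\end{equation}
in the standard basis, for an $n \times n$ matrix $X$ of operators.

The block of type (2) shows that $X$ is a projection. So $X(u) = \sum_{ij}u_i\bar u_jX_{ij}$ satisfies $0 \leq X(u) \leq \|u\|^2$. The only possibly nonzero entry of a block of type (3) is
$$
\frac{X(u) - X(u')}{\|u\|^2 + \|u'\|^2 + 1}.
$$
This is a projection of norm less than $1$, so $X(u) = X(u')$. The pairs of the first kind give $\bar\lambda X_{ij} + \lambda X_{ji} = 0$ for both values of $\lambda$, hence $X = \diag(g_1,\dots,g_n)$. The pairs of the second kind say that the $g_i$ solve $C$.

Conversely, given a solution, define $\phi$ by \eqref{shape} with $X = \diag(g_1,\dots,g_n)$. Its Choi matrix $N^{-1}(1 - \Delta_H)$ is positive, and $\phi(1) = 1$. The blocks of types (1) and (3) vanish, and the block of type (2) is $X \oplus 0$. Finally $\Delta$ vanishes on $1_{\rm in}$ and on all $x$ with $1_{\rm in}x1_{\rm in} = 0$, so $\Delta' = 0$. Thus $\phi$ is admissible, with the stated properties.
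\end{proof}

\begin{lemma} \label{index}
Let $\G$ have $m \geq 2$ edges, with $B = M_N(\CC)$. Let $\phi$ be an admissible map with values in a ${\rm II}_1$ factor with normalized trace $T$. Assume that $\gamma = (\Tr \otimes T)(1 - \Pi_\phi)$ satisfies $0 < \gamma \leq m - 1$. Then $[P]$ has infinite order in $K_0(\FO(\G))$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the von Neumann tensor product of the factor with $\BB(\ell^2)$, and let $\mathcal{I}$ be the norm closed ideal generated by its finite projections. The extension of $T$ to $\mathcal{N}$ induces a homomorphism $K_0(\mathcal{I}) \to \mathbb{R}$. Put $\ell_1 = 1 \otimes e_{11}$ and $\ell_0 = 1 - \ell_1$. Choose projections $\ell_2 \leq \ell_1$ and $g \leq \ell_0$ with
$$
T(\ell_2) = 1 - \frac{\gamma}{m - 1}, \qquad T(g) = m - 1 - \gamma.
$$
Let $\phi_1$ be $\phi$, viewed as a map into $\ell_1\mathcal{N}\ell_1$. Let $\phi_0$ and $\phi_2$ be the standard maps with units $\ell_0$ and $\ell_2$.

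For $k = 1,2$ the projection $\Pi_{\phi_k}$ has the same trace as $g + \ell_k$. So there is a row $U_k$ over $\mathcal{I}$ with $U_k^*U_k = \Pi_{\phi_k}$ and $U_kU_k^* = g + \ell_k$. There is also a row $U_0$ over $\mathcal{N}$ with $U_0^*U_0 = 1 \otimes \ell_0$ and $U_0U_0^* = \ell_0 - g$, since both projections are infinite. Then $(\phi_0 + \phi_k,U_0 + U_k)$ is a covariant pair on the range of $\ell_0 + \ell_k$.

For $k = 0,1,2$ let $C_k \in M_N(\ell_k\mathcal{N}\ell_k)$ be the Choi matrix of $\phi_k$, and put $J_k = \sum_i\xi_i \otimes C_k^{1/2}(\xi_i \otimes 1)$. For $k = 1,2$ the column $J_0 + J_k$ implements $\phi_0 + \phi_k$. Proposition \ref{pairs} $b)$ gives homomorphisms $\sigma_k: \FO(\G) \to M_N(\mathcal{N})$, and they agree modulo $M_N(\mathcal{I})$. They therefore induce a map $K_0(\FO(\G)) \to K_0(\mathcal{I})$. Since $\sigma_k(P) = J_0J_0^* + J_kJ_k^*$, this map sends $[P]$ to $[\ell_1] - [\ell_2]$, which has trace $\gamma/(m - 1) \neq 0$.
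\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
We translate the linear system into relations among projections, following Fritz \cite{Fritz}. Take a variable $g_0$, and a variable $g_{l,\sigma}$ for each $l$ and each $\sigma \in \{\pm1\}^{I_l}$ with $\prod_j\sigma_j = (-1)^{b_l}$. Let $C$ consist of the equations
$$
\sum_\sigma g_{l,\sigma} = g_0, \qquad \sum_\sigma\sigma_jg_{l,\sigma} = \sum_\sigma\sigma_jg_{l',\sigma} \quad (l \neq l',\ j \in I_l \cap I_{l'}),
$$
and let $V$ be given by Lemma \ref{encode}.

In a nonzero solution we have $g_0 \neq 0$, and for fixed $l$ the $g_{l,\sigma}$ are mutually orthogonal. Then $x_j \mapsto \sum_\sigma\sigma_jg_{l,\sigma}$ and $\varepsilon \mapsto -1$ define a representation of $\Gamma$ on the range of $g_0$, where variables occurring in no equation are sent to $1$. So if $\varepsilon = 1$ there is only the zero solution, and $a)$ follows from Corollary \ref{allstandard} and Proposition \ref{corner}.

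If $\varepsilon \neq 1$, then
$$
g_0 = \frac{1 - \varepsilon}{2}, \qquad g_{l,\sigma} = g_0\prod_{j \in I_l}\frac{1 + \sigma_jx_j}{2}
$$
is a nonzero solution in the group algebra of $\Gamma$. This algebra lies in the ${\rm II}_1$ factor of the group $\Gamma * F_2$. The corresponding admissible map is not standard, so $\FO(\G)$ is neither simple nor exact by Corollary \ref{allstandard} and Theorem \ref{exact}. It has $0 < \gamma \leq n \leq m - 1$, so Lemma \ref{index} gives the remaining part of $b)$.

Since $M_N(\O_m)$ is simple and nuclear with finite $K_0$, the last assertion follows from Slofstra's theorem.
\end{proof}

\begin{remark}
Two cases are not covered here. We have no characterization of exactness for unbalanced quantum graphs in which $E$ has a cycle without exit. For adjacency matrices which are not completely positive we have only the results of section \ref{seccomplete}.
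\end{remark}

\end{document}
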